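\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ph}{\hat{\bm\Phi}}
\newcommand{\bh}{\hat b}
\newcommand{\nb}{\bar n}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Macroscopic Population of Topological Edge States in an Interacting Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quench of a spin-one condensate in a Chern band is predicted, within Bogoliubov theory, to amplify the edge states. We prove that this happens in the full interacting dynamics at large filling, with error bounds independent of the size of the lattice. For a uniform condensate, the edge spin current is the Chern number times a universal function of time, for any boundary and any disorder that keeps the resonance window inside the bulk gap. On a clean edge the law holds until the current is proportional to the filling, and this time window is optimal up to an additive constant. Edge selectivity also survives when the density varies by any factor less than three, although the known selection rule for a stable bulk is then violated.
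\end{abstract}
\maketitle

A band with nonzero Chern number has chiral states on its boundary \cite{haldane88}, and such bands can be made in optical lattices \cite{jotzu14}. A Bose gas near equilibrium leaves these states almost empty. Galilo, Lee and Barnett proposed to fill them by quenching the quadratic Zeeman energy of a spin-one condensate \cite{galilo15}. For a clean strip with uniform density, they found unstable edge modes, a stable bulk and an exponentially growing spin current.

That calculation discards all cubic and quartic fluctuation terms. The approximation is delicate, because the condensate is unstable and the total number of excitations diverges with the size of the sample. The calculation also leaves open whether the magnitude of the current is topological.

In this work we settle both questions at large filling $\nb$. We first show that Bogoliubov theory is locally accurate, on an arbitrarily large lattice, until the depletion per site is a finite fraction of $\nb$. We then obtain a Chern-number law for the current of the interacting gas, with disorder. Finally, we remove the requirement of uniform density from the edge-selective growth.

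Several lines of earlier work are relevant. Edge instabilities of bosons appear in \cite{barnett13,engelhardt16,peano16}, and harmonic traps are treated in \cite{galilo17}. Ling and Kain \cite{ling21} showed that the bulk is stable when a commutator of the hopping and pairing matrices vanishes. Bulk-boundary correspondences are known for disordered \cite{peano18} and unstable \cite{gardin26} bosonic systems. These analytical results all concern quadratic Hamiltonians. Rigorous derivations of Bogoliubov dynamics go back to Hepp \cite{hepp74}; see \cite{lewin15,ginzburg26}, and \cite{nam25} for long times in a dispersive regime. A logarithmic breakdown time for unstable condensates is discussed in \cite{han16}. We know of no earlier bound that is uniform in the volume and follows an instability to finite depletion. Our proof uses the Husimi equation of motion (see, e.g., \cite{kolovsky16}), the bootstrap idea from the theory of classical nonlinear instability \cite{guo95}, and the bulk-edge theorem of \cite{kellendonk02,elbau02}.

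We label the sites of a cylinder of circumference $R_1$ and width $R_2$ by pairs of integers, which includes the hexagonal lattice in its brick-wall form. Let $d_i$ be the distance from site $i$ to the nearest edge. After the quench the Hamiltonian is
\begin{align}
\hat{\cal H}={}&\sum_{ij}\Ph_i^\dagger T_{ij}\Ph_j\notag\\
&+\sum_i\Big[\frac U2(\Ph_i^\dagger\Ph_i)^2+\frac{U_s}2(\Ph_i^\dagger{\bf S}\Ph_i)^2\Big].
\label{H}
\end{align}
Here $\Ph_i$ has components $m=1,0,-1$. The Hermitian matrix $T$ has finite range and bounded entries, and contains the Zeeman energy and chemical potential. We hold $u=U\nb\ge0$ and $u_s=U_s\nb\ne0$ fixed. Reordering the interaction only adds a constant and shifts the chemical potential, which affects neither densities nor currents. We take it in antinormal order.

The Gross-Pitaevskii (GP) equation is
\begin{align}
i\dot\psi_i&=(T\psi)_i+\partial_{\bar\psi}W(\psi_i),\label{GP}\\
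W(\psi)&=\tfrac12u|\psi|^4+\tfrac12u_s(\psi^\dagger{\bf S}\psi)^2.\notag
\end{align}
Let $\chi$ be a bounded time-independent solution. The gas starts in the coherent state with $\langle\Ph_i\rangle=\sqrt{\nb}\,\chi_i$. We write $\hat{\bm b}_i=\Ph_i-\sqrt{\nb}\,\chi_i$, and $n_i(t)=\langle\hat{\bm b}_i^\dagger\hat{\bm b}_i\rangle$ for the local depletion. A label $B$ denotes evolution with the Bogoliubov Hamiltonian, the part of (\ref{H}) quadratic in $\bh$. Unlabelled averages are exact.

Throughout, $c$, $K$ and $\xi$ are positive constants that may change from line to line. They depend on the fixed bounds and rates in the hypotheses, but never on $\nb$, the time, the sample size or the disorder realization. Proofs are in the Supplemental Material.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\gamma,\beta>0$, and let $\cN(t)\ge e^{\beta t}$ satisfy $\cN(0)=1$ and $\frac74\gamma\le\dot\cN/\cN\le2\gamma$. Suppose that, for all $i$ and all $t\le t_1$,
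\begin{align}
n_i^B(t)\le K_0\big[e^{\beta t}+\cN(t)e^{-d_i/\xi_0}\big].
\label{hyp}
\end{align}
Then, for all $t\le t_1$ with $\cN(t)\le c\nb$,
\begin{gather}
n_i(t)\le K\big[e^{\beta t}+\cN(t)e^{-d_i/\xi}\big],\label{loc}\\
\big|\langle\bh_{im}^\dagger\bh_{jm'}\rangle-\langle\bh_{im}^\dagger\bh_{jm'}\rangle_B\big|\le K\cN(t)^2/\nb .\label{err}
\end{gather}}

The hypothesis concerns only the linear theory, and no symmetry of $T$ is assumed. The proof controls high moments of the local fluctuations. Each time step halves the number of moments under control, but about $\nb$ of them are available initially, so the supply lasts until $\cN$ is of order $\nb$.

We now specialize to the topological quench. Let $T$ be diagonal in spin, with $T_{-1}=T_1^*$ by time reversal, and with $T_0$ real and nonpositive off the diagonal. The condensate is polar, $\chi_i=(0,\sqrt{\sigma_i},0)^T$ with $\sigma_i>0$. The spin-zero Bogoliubov modes decouple, and the others are governed by
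\begin{align}
\hat{\cal H}_{\pm1}=\bh_1^\dagger h\bh_1+\bh_{-1}^\dagger h^*\bh_{-1}
+u_s\sum_i\sigma_i(\bh_{i,1}\bh_{i,-1}+{\rm H.c.}),
\label{Hpm}
\end{align}
where $h=T_1+(u+u_s)\sigma$. The quench sets the zero of energy of $h$.

We assume that, outside boundary layers of fixed width, $h$ agrees with a bounded finite-range operator $h_\infty$ on the plane that has no spectrum in $(-E_g,E_g)$. Apart from repeating with the circumference, $h_\infty$ may be disordered, and the boundary layers are arbitrary. Let $\cC$ be the Chern number of the negative-energy states of $h_\infty$, with sign fixed by (\ref{BE}) below. We call an edge \emph{regular} if its half-plane Hamiltonian is translation invariant along the edge, with a fixed period, and every edge band that meets zero energy has nonzero slope there. The midgap quench of \cite{galilo15} is an example, with $|\cC|=1$.

Uniform density is stationary only if $T_0$ contains a boundary potential compensating the missing bonds. With this potential, (\ref{Hpm}) includes the Hamiltonian solved in \cite{galilo15}. The uncompensated boundary is treated in Theorem 3.

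For $\sigma_i=1$ we put $g=|u_s|$. As in \cite{galilo15}, each eigenstate of $h$ pairs with its time reverse, so that $\langle\bh_{i,1}^\dagger\bh_{j,1}\rangle_B=f_t(h)_{ji}$ with
\begin{align}
f_t(\varepsilon)=\frac{g^2\sinh^2\big(t\sqrt{g^2-\varepsilon^2}\big)}{g^2-\varepsilon^2}.
\label{f}
\end{align}
Since the interaction conserves $S_z$ on each site, the exact spin current across a cut is
\begin{align}
J_\ell(t)=-2\sum_{m=\pm1}m\sum_{i,j}\im\big[(T_m)_{ij}\langle\bh_{im}^\dagger\bh_{jm}\rangle\big].
\label{Jdef}
\end{align}
The sum runs over bonds that cross the cut from $i$ on its left to $j$ on its right, within depth $\ell\ge1$ of the lower edge. Our main result is the following.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\sigma_i=1$, $g<E_g$ and $0<\beta\le g$. Put $\cN(t)=e^{2gt}$ in general, and $\cN(t)=e^{2gt}/\sqrt{1+gt/2}$ if both edges are regular. If $\cN(t)\le c\nb$ and $R_1,R_2\ge K(\ell+t)$, then (\ref{loc}) and (\ref{err}) hold, and
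\begin{gather}
|J_\ell(t)-\cC j(t)|\le K\big[\ell+\cN e^{-\ell/\xi}+\ell\,\cN^2/\nb\big],\label{law}\\
j(t)=g^2\int_0^tI_0(2gs)\,ds,\label{j}
\end{gather}
where $I_0$ is the modified Bessel function.}

\medskip
The function $j$ contains no information about the hopping, the disorder, the boundary or the position of the resonance in the gap. At long times $j\simeq\frac14\sqrt{g/\pi t}\,e^{2gt}$, which is the result of \cite{galilo15}. Its prefactor is therefore a Chern number.

Suppose that $\cC\neq0$ and the edges are regular. Then $j$ and $\cN$ are comparable for $t\ge1/g$. Given any tolerance, we can fix $\ell$ so that $J_\ell/\cC j$ stays within that tolerance of one, from an $\nb$-independent time until $j$ is a fixed multiple of $\nb$. This occurs at
\begin{align}
t_*=\frac1{2g}\Big(\ln\nb+\frac12\ln\ln\nb\Big)+O(1).
\end{align}
A finite fraction of the atoms near the edge has then changed spin state. By (\ref{loc}), the depletion deep in the interior is only $O(\nb^{\epsilon})$ per site, for any $\epsilon>0$. The window cannot be improved: we show that number conservation forces the law to fail within a bounded time after $t_*$. For a disordered edge we choose $\ell\approx\xi\ln\ln\nb$. The relative error in (\ref{law}) then still tends to zero, as $\nb\to\infty$, when $j=\nb/\ln^2\nb$.

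When $\sigma$ is not uniform, $h$ in general no longer commutes with the pairing matrix, and the selection rule of \cite{ling21} does not apply. An inequality can take its place.

\medskip
\noindent{\bf Theorem 3.} {\it Let $\cC\ne0$, and let $g_-\le|u_s|\sigma_i\le g_+$ with
\begin{align}
g_+<\min(3g_-,E_g).
\label{three}
\end{align}
Fix rates with $\frac12(g_+-g_-)<\gamma_b<\gamma_e<g_-$, and let $R_1,R_2\ge K$. The largest growth rate $\kappa$ of (\ref{Hpm}) lies in $[\gamma_e,g_+]$. As long as $e^{2\kappa t}\le c\nb$, the exact dynamics satisfies
\begin{gather}
n_i(t)\le K\big[e^{2\gamma_bt}+e^{2\kappa t-d_i/\xi}\big],\label{up}\\
\max_{i,\,m=\pm1}\langle\bh_{im}^\dagger\bh_{im}\rangle\ge\frac{e^{2\kappa t}}{K(1+t)^2}-K-\frac{Ke^{4\kappa t}}{\nb}.\label{low}
\end{gather}}

Take $e^{2\kappa t}$ to be a small multiple of $\nb/\ln^2\nb$. Some site within a distance $O(\ln\ln\nb)$ of an edge then holds at least $c\nb/\ln^4\nb$ spin-flipped atoms. The deep interior holds at most $K\nb^{\gamma_b/\kappa}$ per site, which is a smaller power of $\nb$.

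Condition (\ref{three}) is natural for $^{87}$Rb and $^{23}$Na, where $U\gg|U_s|$. Add any bounded spin-independent potential to a clean model with $g<E_g$ and $\cC\ne0$, and leave the boundary uncompensated. For large enough $u$ the condensate screens the potential, as it does a trap \cite{galilo17}, and Theorem 3 applies. All our theorems concern large filling, as in an array of tubes, and the constants have not been optimized for a particular experiment. They do not describe the saturated state after $t_*$, and we do not claim the law (\ref{law}) for nonuniform density.

To conclude, selective amplification of topological edge states is a property of the interacting gas, and for a uniform condensate the current it produces measures the Chern number. Theorem 1 uses no topology, so it can also be applied to other unstable lattice condensates.

\section{Supplemental Material}

We repeatedly use one consequence of the exponential series. If a matrix $A$ has finite range and bounded entries, $A^k$ connects sites at most $Kk$ apart. The part of a row of $e^{tA}$ lying beyond distance $d$ therefore has $\ell^1$ norm at most
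\begin{align}
\sum_{k\ge d/K}(Kt)^k/k!\le Ke^{Kt-d/K}.
\label{cone}
\end{align}
The same bound holds for the change in that row if $A$ is modified only beyond distance $d$.

\subsection{Control of the interacting dynamics}

\emph{Phase-space equation.} The Husimi function $Q(z)\propto|\langle z|\Psi(t)\rangle|^2$ is a probability density. We put $z=\sqrt{\nb}\,\psi$ and $x=\psi-\chi$, and write $\Ex$ and $\|\cdot\|_p$ for its averages and $L^p$ norms. Initially the $x_{im}$ are independent complex Gaussians with $\Ex|x_{im}|^2=1/\nb$. At all times
\begin{align}
\langle\bh_{im}^\dagger\bh_{jm'}\rangle=\nb\,\Ex[\bar x_{im}x_{jm'}]-\delta_{ij}\delta_{mm'}.
\label{corr}
\end{align}
The total atom number has a conserved Poisson distribution, so $Q$ and its derivatives have Gaussian decay. This justifies the integrations by parts below.

Multiplying the density matrix on the left by $\hat\Phi^\dagger$ or $\hat\Phi$ acts on $Q$ as $\bar z$ or $z+\partial_{\bar z}$. If $H(\bar z,z)$ is the antinormal symbol of (\ref{H}), then for a real polynomial $F$,
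\begin{align*}
\tfrac{d}{dt}\Ex F=\Ex\big[-iH(\bar z,z-\partial_{\bar z})F+{\rm c.c.}\big],
\end{align*}
where the derivatives act only on $F$. As $H$ has degree two in $z$, its Taylor expansion stops at second order. The zeroth-order terms cancel, leaving the exact equation
\begin{align}
\tfrac d{dt}\Ex F&=\Ex\big[(Lx+N(x))\cdot\nabla F+\nb^{-1}{\cal D}F\big],\label{FP}\\
{\cal D}F&=\im\sum_{i,m,m'}\frac{\partial^2W(\psi_i)}{\partial\psi_m\partial\psi_{m'}}\frac{\partial^2F}{\partial\bar\psi_{im}\partial\bar\psi_{im'}}.\notag
\end{align}
Here $x$ is regarded as a real vector, and $\dot x=Lx+N(x)$ is (\ref{GP}). The nonlinearity $N_i$ is a sum of quadratic and cubic terms in $x_i$. In real coordinates ${\cal D}F=\sum_i\tr[D(\psi_i)\nabla_i^2F]$, with $D$ quadratic in $\psi_i$. We never need $D$ to be positive. Bogoliubov theory obeys (\ref{FP}) with $N=0$ and with $D(\psi_i)$ replaced by $D(\chi_i)$.

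\emph{Linear estimates.} Let $\cU(t)=e^{tL}$. The Bogoliubov quadratures evolve with $\cU$, so the squared Euclidean norms of the six rows belonging to site $i$ sum to $6+4n_i^B$. Within distance $K(1+t)$ of $i$ we apply the Cauchy-Schwarz inequality and (\ref{hyp}), and beyond it we use (\ref{cone}). For small $\mu\ge0$ this gives
\begin{align}
\sum_j|\cU_{ij}(t)|e^{\mu|i-j|}\le{}&K(1+t)e^{K\mu t}\notag\\
&\times\big[e^{\beta t/2}+e^{\gamma t-d_i/2\xi_0}\big].
\label{row}
\end{align}
Fix a small $\mu>0$ with $\mu\le1/(2\xi_0)$ and $K\mu\le\gamma/2$, and define
\begin{align*}
\nu(t)=\cN(t)/\nb,\qquad \nu_i(t)=\big[e^{\beta t}+\cN(t)e^{-\mu d_i}\big]/\nb .
\end{align*}
Then $1/\nb\le\nu_i\le2\nu$. The $\nu_i$ increase in time, are comparable at nearby sites, and obey $\int_0^t\nu_i\,ds\le K\nu_i(t)$. Moreover,
\begin{align}
\int_0^t\sum_j|\cU_{ij}(t-s)|\,\nu_j(s)\,ds\le K\nu_i(t).
\label{conv}
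\end{align}
To see this for the term $e^{\beta s}$ in $\nu_j$, use (\ref{row}) with $\mu=0$. For the other term, use (\ref{row}) and $e^{-\mu d_j}\le e^{-\mu d_i}e^{\mu|i-j|}$. The time integrals converge because $e^{\beta s}\le\cN(s)\le\cN(t)e^{-7\gamma(t-s)/4}$.

\emph{A short-time bound.} Define
\begin{align*}
\rho_i=|\psi_i|^2-|\chi_i|^2,\qquad e_i=|x_i|^2+\rho_i^2.
\end{align*}
The quantity $e_i$ is bounded above and below by multiples of $|x_i|^2+|x_i|^4$, so $|N_i|\le Ke_i$.

The interaction conserves $|\psi_i|^2$. Along (\ref{GP}) we thus have $\dot\rho_i=2\im\psi_i^\dagger(T\psi)_i$, a polynomial of degree two that vanishes at $x=0$. Also $|x_i\cdot N_i|\le Ke_i$. Hence $\dot e_i\le K\sum_{j\sim i}e_j$, where $j\sim i$ runs over the hopping range and includes $i$.

The three quantities $|D|$, $|\nabla^2e_i|$ and $|\nabla e_i|^2/e_i$ are each at most $K(1+|x_i|^2)$. For integer $p\ge1$ it follows that $|{\cal D}e_i^p|\le Kp^2e_i^{p-1}(1+e_i)$. Equation (\ref{FP}) and H\"older's inequality now give
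\begin{align*}
\tfrac d{dt}\|e_i\|_p\le K\sum_{j\sim i}\|e_j\|_p+\frac{Kp}{\nb}\big(1+\|e_i\|_p\big).
\end{align*}
Let $m_p(t)=\max_i\|e_i(t)\|_p/(p\nu_i(t))$. For $p\le2\nb$, Gronwall's inequality and the Gaussian initial moments yield
\begin{gather}
1+m_p(s)\le e^{K_1(s-s')}\big(1+m_p(s')\big),\quad s'\le s,\label{crude}\\
m_p(0)\le K_1,\label{init}
\end{gather}
with $K_1$ independent of $p$.

\emph{Recovering the true growth rate.} Suppose that, for some number $P$, we have $m_{2p}(s)\le P$ for all $s\le t$, and $4Pp\nu(t)\le1$. We claim that
\begin{align}
m_p(t)\le K_2\big(1+P^2p\nu(t)\big),
\label{gain}
\end{align}
with $K_2$ independent of $P$ and $p$.

The assumptions give $\|e_j(s)\|_{2p}\le2Pp\nu_j(s)\le1$, and hence $\|D(\psi_j)\|_p\le K$. Let $r(s)$ be a row of $\cU(t-s)$ belonging to site $i$. Put $y=r(s)\cdot x$ and $Y(s)=\|y\|_{2p}$. The linear drift in (\ref{FP}) cancels against $\dot r$, so
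\begin{align*}
\tfrac d{ds}\Ex y^{2p}={}&2p\,\Ex\big[y^{2p-1}r\cdot N\big]\\
&+\frac{2p(2p-1)}{\nb}\Ex\Big[y^{2p-2}\sum_jr_j\cdot D(\psi_j)r_j\Big].
\end{align*}
By H\"older's inequality and $|r(s)|^2\le K\nb\nu_i(t-s)$, we obtain $\dot Y\le a_1+a_2/Y$ with
\begin{align*}
a_1=KPp\sum_j|r_j(s)|\nu_j(s),\qquad a_2=Kp\nu_i(t-s).
\end{align*}
The function $(Y(0)^2+2\int_0^sa_2)^{1/2}+\int_0^sa_1$ is a supersolution of this inequality, and $Y(0)^2\le Kp\nu_i(t)$. With (\ref{conv}) this gives
\begin{align*}
\|x_i(t)\|_{2p}\le K\sqrt{p\nu_i(t)}+KPp\nu_i(t).
\end{align*}
Finally, $e_i\le K(|x_i|^2+e_i^2)$ implies $\|e_i\|_p\le K\|x_i\|_{2p}^2+K\|e_i\|_{2p}^2$, which proves (\ref{gain}).

\emph{Induction.} Set $A=\max(K_1,2K_2)$, $P=e^{K_1/\gamma}(1+A)$ and $\theta=1/(4P^2)$. We show that
\begin{align}
m_p(t)\le A\quad\text{whenever}\quad p\nu(t)\le\theta.
\label{boot}
\end{align}
This holds at $t=0$ by (\ref{init}). Assume it for all $p$ up to time $k/\gamma$. Take $t\le(k+1)/\gamma$ with $p\nu(t)\le\theta$, so that in particular $p\le\nb$.

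For $s\le t$, put $s'=\max(0,s-1/\gamma)$. If $s'=0$, then $m_{2p}(s')\le A$ by (\ref{init}). Otherwise $\nu(s')\le\nu(s)/2$, so $2p\nu(s')\le\theta$, and the same bound follows from the induction hypothesis. Now (\ref{crude}) gives $m_{2p}(s)\le P$, and (\ref{gain}) gives $m_p(t)\le2K_2\le A$. This proves (\ref{boot}). Its case $p=1$, together with (\ref{corr}), is (\ref{loc}).

\emph{The error in the correlations.} Take $c=\theta/3$. Then (\ref{boot}) implies $\Ex|x_i|^k\le K\nu^{k/2}$ for $k\le6$. Let $M_k=\Ex\,x^{\otimes k}$, and measure tensors by their largest entry.

By (\ref{FP}), $M_k$ evolves with the propagator $\cU^{\otimes k}$ plus a source. By (\ref{row}), this propagator has norm at most $K(1+t)^ke^{k\gamma t}$. A source of size $\nu^l$ therefore produces a response of size $\nu^l$ whenever $k<7l/4$. We apply this three times, each time to a quantity that vanishes at $t=0$.

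(i) The source of $M_1$ is $\Ex N=O(\nu)$. Hence $M_1=O(\nu)$.

(ii) The sources of $M_3$ are of the forms $\Ex[Nxx]=O(\nu^2)$ and $\nb^{-1}\Ex[D(\psi)x]=\nb^{-1}O(|M_1|+\nu)$. Since $1/\nb\le\nu$, we get $M_3=O(\nu^2)$.

(iii) The sources of $M_2-M_2^B$ are $\Ex[Nx]=O(|M_3|+\nu^2)$ and $\nb^{-1}\Ex[D(\psi)-D(\chi)]=\nb^{-1}O(|M_1|+\nu)$. Hence $M_2-M_2^B=O(\nu^2)$.

Multiplying by $\nb$ gives (\ref{err}) and completes the proof of Theorem 1.

\subsection{Derivation of the current law}

\emph{The spin-zero sector.} The real symmetric matrix $A_0=T_0+u\sigma$ is nonpositive off the diagonal and annihilates the positive vector $\sqrt\sigma$. Thus $A_0\ge0$. Writing the spin-zero fluctuation as $x_0=v+iw$, the linearized equations are
\begin{align*}
\dot v=A_0w,\qquad \dot w=-(A_0+2u\sigma)v.
\end{align*}
They conserve $v\cdot(A_0+2u\sigma)v+w\cdot A_0w$, so $|u\sigma v|\le K|x_0(0)|$. Since $d|x_0|/dt\le2|u\sigma v|$, the propagator has norm at most $K(1+t)$. This sector contributes at most $K(1+t)^2\le Ke^{\beta t}$ to $n_i^B$, whether or not $\sigma$ is uniform.

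\emph{States in the gap.} Unroll the cylinder and let $\tilde h$ be the half-plane operator of one edge. Fix $g<E_1<E_2<E_g$, and let $\Pi_\varepsilon$ be the spectral projection of $\tilde h$ on $[-\varepsilon,\varepsilon]$. Choose $\Omega$ larger than $E_g$ and than the norms of $\tilde h$ and $h_\infty$.

The polynomial $(1-\varepsilon^2/\Omega^2)^k$ is nonnegative on both spectra. Its $ii$ element is the same for $\tilde h$ and $h_\infty$ whenever $1\le k\le d_i/K-K$. Taking the largest such $k$ gives
\begin{align}
(\Pi_{E_2})_{ii}\le\Big(\frac{\Omega^2-E_g^2}{\Omega^2-E_2^2}\Big)^k\le Ke^{-d_i/\xi}.
\label{ldos}
\end{align}
For a regular edge the same argument applies at each momentum. The momenta at which an edge band lies in $[-\varepsilon,\varepsilon]$ have measure at most $K\varepsilon$. In this case, therefore,
\begin{align}
(\Pi_\varepsilon)_{ii}\le K\varepsilon\,e^{-d_i/\xi},\qquad\varepsilon\le E_2.
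\label{ldos2}
\end{align}

Let $F_t$ be $f_t$ times a smooth cutoff with values in $[0,1]$, equal to one on $[-E_1,E_1]$ and supported in $[-E_2,E_2]$. The remainder $f_t-F_t$ vanishes for $|\varepsilon|\le E_1$ and is at most $g^2/(\varepsilon^2-g^2)$ elsewhere. Its supremum and its integral are bounded uniformly in $t$.

From (\ref{f}) we have $f_t\le e^{2gt-\varepsilon^2t/g}$ for $|\varepsilon|\le g/2$, and $f_t\le e^{7gt/4}\le\cN$ otherwise. We integrate these bounds against (\ref{ldos}) in general, or against (\ref{ldos2}) for a regular edge. In both cases $F_t(\tilde h)_{ii}\le K\cN e^{-d_i/\xi}$. As $F_t\ge0$, the Cauchy-Schwarz inequality gives
\begin{align}
|F_t(\tilde h)_{ij}|\le K\cN(t)\,e^{-(d_i+d_j)/2\xi}.
\label{Fij}
\end{align}

The elements of $f_t(h)$ are inner products of rows of the Bogoliubov propagator. By (\ref{cone}) and the assumed size of the sample, the diagonal elements and those entering $J_\ell$ differ from their half-plane values by $O(1)$, at all times up to $t$. The $m=-1$ correlations are the complex conjugates of the $m=1$ ones. Thus (\ref{hyp}) holds with $\gamma=g$, and Theorem 1 applies.

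\emph{The current.} Let $\Theta$ project on the sites to the right of the cut. We use Theorem 1 of Elbau and Graf \cite{elbau02}. It applies to any short-range $h_\infty$ on $\mathbb Z^2$ with a spectral gap, and to any half-plane operator $\tilde h$ that differs from it only near the boundary. It states that, for smooth $F\ge0$ compactly supported in the gap,
\begin{align}
\tr\big(F(\tilde h)\,i[\tilde h,\Theta]\big)=\frac{\cC}{2\pi}\int F(\varepsilon)\,d\varepsilon .
\label{BE}
\end{align}
Up to the orientation convention, the integer $\cC$ is the index of the Fermi projection of $h_\infty$. It is the usual Chern number in the periodic case.

The two spin components contribute equally to (\ref{Jdef}). Hence $J_\ell^B=2\tr(f_t(\tilde h){\cal I}_\ell)+O(\ell)$, where ${\cal I}_\ell$ is $i[\tilde h,\Theta]$ restricted to depth $\ell$. This operator has $O(\ell)$ nonzero entries, so replacing $f_t$ by $F_t$ costs $O(\ell)$. Removing the depth restriction costs $O(\cN e^{-\ell/\xi})$ by (\ref{Fij}). Now (\ref{BE}) gives
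\begin{align*}
J_\ell^B=\frac{\cC}{\pi}\int_{-\infty}^\infty f_t(\varepsilon)\,d\varepsilon+O\big(\ell+\cN e^{-\ell/\xi}\big).
\end{align*}
For $s>2g$, the Laplace transform of $f_t$ in time is $2g^2/[s(s^2+4\varepsilon^2-4g^2)]$. Its integral over $\varepsilon$ is $\pi g^2/(s\sqrt{s^2-4g^2})$, which is the Laplace transform of $\pi j(t)$. Thus $\int f_t\,d\varepsilon=\pi j(t)$. Finally, (\ref{err}) gives $|J_\ell-J_\ell^B|\le K\ell\cN^2/\nb$. This proves Theorem 2.

\emph{Optimality of the time window.} Take regular edges and $\cC\ne0$, and define $t_*$ by $\cN(t_*)=c\nb$. At that time every site holds at most $K\nb$ atoms on average, by (\ref{loc}).

For a site $o$, let $\hat Z=\sum_ie^{-\eta|i-o|}\Ph_i^\dagger\Ph_i$. The interaction commutes with $\hat Z$, and the hopping gives $d\langle\hat Z\rangle/dt\le K\eta\langle\hat Z\rangle$ for $0<\eta\le1$. Choosing $K\eta\le g$ bounds every site occupation by $K\nb e^{g(t-t_*)}$ for $t\ge t_*$. Hence $|J_\ell|\le K\ell\nb e^{g(t-t_*)}$. On the other hand, $j\ge K^{-1}\nb e^{7g(t-t_*)/4}$. For fixed $\ell$, the ratio $|J_\ell/\cC j|$ therefore falls below $1/2$ within a time independent of $\nb$.

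\subsection{Edge selectivity at nonuniform density}

Put $G=|u_s|\sigma$, $\bar g=(g_++g_-)/2$ and $\delta=(g_+-g_-)/2$. If $u_s<0$ we change the sign of $x_{-1}$. The pair $(x_1,\bar x_{-1})$ then evolves with the generator
\begin{align*}
\Lambda=-ih\tau_3+G\tau_2,
\end{align*}
where the $\tau_k$ are Pauli matrices. For real $z$ the matrix
\begin{align}
M(z)=\tau_2(\Lambda-z)=G+h\tau_1-z\tau_2
\label{pencil}
\end{align}
is Hermitian. The eigenvalues of $h\tau_1-z\tau_2$ are $\pm\sqrt{\varepsilon^2+z^2}$, with $\varepsilon$ running over the spectrum of $h$.

\emph{Topology forces an instability.} Fix a smooth nonzero $F$ with $0\le F\le1$, supported in $\varepsilon^2<g_-^2-\gamma_e^2$. The trace (\ref{BE}) is nonzero, and by (\ref{ldos}) the bonds beyond a fixed depth contribute less than half of it. So $F(\tilde h)_{ii}\ge c$ at some site of bounded depth. Approximate $F$ uniformly by a polynomial to within $c/3$. For large $R_1$ and $R_2$, the $ii$ element of this polynomial is the same for $h$ and $\tilde h$. Thus $F(h)\ne0$, and $h$ has an eigenvalue with $\varepsilon^2+\gamma_e^2<g_-^2$.

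We now use a crossing argument, as in \cite{rousset10}. Let $V_0$ be the number of sites. By the min-max principle, the $V_0$-th lowest eigenvalue of $M(z)$ is positive at $z=\gamma_e$ and negative for $z>g_+$. It vanishes in between, and $M(z)$ is invertible for $z>g_+$. The largest real eigenvalue $\kappa$ of $\Lambda$ therefore lies in $[\gamma_e,g_+]$.

\emph{A resolvent bound.} The next estimate is in the spirit of the quadratic numerical range \cite{langer01}. Let $f=(z-\Lambda)v$. Since $\tau_2\Lambda$ is Hermitian and $\|G-\bar g\|\le\delta$,
\begin{align*}
\im\langle\tau_2v,f\rangle&=(\im z)\langle v,\tau_2v\rangle,\\
\re\langle v,f\rangle&\ge(\re z-\delta)|v|^2-\bar g\,|\langle v,\tau_2v\rangle|.
\end{align*}
The same estimates hold for the adjoint, which is obtained by $h\to-h$. For nonreal $z$ with $\re z>\delta$, it follows that
\begin{align}
\|(z-\Lambda)^{-1}\|\le\frac{1+\bar g/|\im z|}{\re z-\delta}.
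\label{res}
\end{align}
In particular, all eigenvalues with real part above $\delta$ are real, and $\kappa$ is the largest growth rate.

\emph{Growth in the sample.} For $t\ge1$, put $z_0=\kappa+1/t$. We write $e^{t\Lambda}$ as a Cauchy integral over a contour of bounded length. It runs in straight segments from $z_0$ to $\gamma_b\pm i$, continues vertically, and closes on the left at distance at least one from the spectral disc $|z|\le\|\Lambda\|$. The parts with $\re z\le\gamma_b$ contribute at most $Ke^{\gamma_bt}$.

On the two segments, (\ref{res}) bounds the resolvent by $Kt$ wherever $|z-z_0|\ge1/(4t)$. To handle the remaining points, put $r=1/(2t)$ and consider $[1-(z-z_0)^2/r^2](z-\Lambda)^{-1}$. This function is analytic for $|z-z_0|\le r$. On the boundary circle the bracket has modulus $2|\im z|/r$, so (\ref{res}) bounds the function by $Kt$. The maximum principle extends the bound $Kt$ on the resolvent to $|z-z_0|\le r/2$.

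At distance $s$ from $z_0$ along a segment, $\re z\le z_0-s/K$. Consequently
\begin{align}
\|e^{t\Lambda}\|\le Ke^{\gamma_bt}+Kt\int_0^\infty e^{\kappa t-st/K}ds\le Ke^{\kappa t}.
\label{semi}
\end{align}
For $t\le1$ the final bound is immediate.

\emph{Growth in the bulk.} Define $\Lambda_\infty$ on the infinite cylinder from $h_\infty$, extending $G$ by $\bar g$. It also obeys (\ref{res}). For real $z$, (\ref{pencil}) bounds its resolvent by $1/(E_g-g_+)$. Twice this bound then holds for $|\im z|\le(E_g-g_+)/2$. The resolvent is thus bounded on $\re z\ge\gamma_b$, and Cauchy's formula gives $\|e^{t\Lambda_\infty}\|\le Ke^{\gamma_bt}$.

Let $\iota$ denote extension by zero from the sample. Then
\begin{align*}
\iota e^{t\Lambda}=e^{t\Lambda_\infty}\iota+\int_0^te^{s\Lambda_\infty}(\iota\Lambda-\Lambda_\infty\iota)e^{(t-s)\Lambda}ds .
\end{align*}
The middle factor is supported within a fixed distance of the edges. By (\ref{cone}), the part of row $i$ of $e^{s\Lambda_\infty}$ in that region has norm at most
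\begin{align*}
K\min\big(e^{\gamma_bs},e^{Ks-d_i/K}\big)\le Ke^{(\gamma_b+\gamma_e)s/2-d_i/2\xi}.
\end{align*}
Together with (\ref{semi}), this bounds the norm of row $i$ of $e^{t\Lambda}$ by $K(e^{\gamma_bt}+e^{\kappa t-d_i/2\xi})$. By the commutation relations, the squared norm of a row is $1+2\langle\bh^\dagger\bh\rangle_B$ for the corresponding mode. Hence (\ref{hyp}) holds with $\cN=e^{2\kappa t}$, $\gamma=\kappa$ and $\beta=2\gamma_b$. Theorem 1 then gives (\ref{up}).

For the lower bound, note that $\|e^{t\Lambda}\|\ge e^{\kappa t}$. Truncating $e^{t\Lambda}$ to range $K(1+t)$ changes it by at most one in norm. The squared norm of a matrix of that range is at most $K(1+t)^2$ times its largest squared row norm. Some mode therefore has Bogoliubov occupation at least $e^{2\kappa t}/[K(1+t)^2]-K$. Applying (\ref{err}) gives (\ref{low}) and proves Theorem 3.

\emph{Screening.} Write $T_0={\cal L}+V$, where ${\cal L}$ is the nonnegative graph Laplacian of the hopping. The diagonal matrix $V$ contains the external potential, the chemical potential and the missing-bond terms. Let $\omega=\max V-\min V$, and let $\sigma$ be the polar GP ground state with mean density one. It satisfies
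\begin{align*}
V_i+u\sigma_i=-({\cal L}\sqrt\sigma)_i/\sqrt{\sigma_i}.
\end{align*}
The right side is nonpositive at a maximum of $\sigma$ and nonnegative at a minimum. Hence $\max\sigma-\min\sigma\le\omega/u$, and the right side is $O(\omega/u)$ at every site. Both $h$ and $G$ are then within $O(\omega/u)$ of their values in the clean, compensated model. For large $u$, the gap, the Chern number and (\ref{three}) are all preserved.

\end{document}
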